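\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{question*}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{H_b}
\newcommand{\rHb}{\overline H_b}
\newcommand{\rEH}{\overline{EH}_b}
\newcommand{\cG}{\mathcal T_M}
\newcommand{\Pat}{P^{\mathrm{at}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
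\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spl}{Sp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\law}{law}

\begin{document}
\title[From degree two to all degrees]{Bounded cohomology of transformation groups: from degree two to all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected oriented manifold with fundamental group $\pi$, and let $\cG$ be $\Homeo_0(M,\mu)$, $\Diff_0(M,\mu)$, $\Symp_0(M,\omega)$ or $\Ham(M,\omega)$. Brandenbursky proved that $\rEH^d(\cG)$ is infinite-dimensional for all $d\ge2$, under hypotheses which allow bounded classes of degrees two and three to be extended from a free subgroup of $\pi$. We assume only that $\Hb^2(\pi)$ is infinite-dimensional. This gives the conclusion in all even degrees and, for $\Diff_0(M,\mu)$ with $\dim M\ge3$, in all degrees $d\ge2$ other than $3$ and $5$. If $\Hb^2(\pi)$ contains $c_0$, we obtain all degrees for all four groups. With no assumption on $\pi$, we determine the kernel of the transfer from every power of $\pi$, and show that transferred classes generate a free graded-commutative algebra. For the symplectic groups, the conclusion holds in all even degrees if and only if it holds in degree two.
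\end{abstract}
\maketitle

\section{Introduction}

Averaging over trajectories turns quasimorphisms of braid groups and fundamental groups into quasimorphisms of measure-preserving transformation groups \cite{GG,Polterovich}. Brandenbursky and Marcinkowski \cite{BM} extended this construction to a transfer in bounded cohomology and used it in degree three. Nitsche \cite{Nitsche} reached the even degrees by multiplying transferred classes.

Brandenbursky \cite[Theorem~1]{B} then obtained infinite-dimensional reduced exact bounded cohomology in every degree $d\ge2$. For manifolds of dimension at least three, his theorem requires the fundamental group modulo its center to have one of the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it is an amalgam $F_2*_AB$ with $A$ amenable;
\item it surjects onto $F_2$;
\item it contains a hyperbolically embedded $F_2$.
\end{enumerate}
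He also treats acylindrically hyperbolic groups. More recently, Monod and Zhou \cite{MZ} proved that every epimorphism of groups induces a split injection in bounded cohomology. They deduced that $\Hb^d(F_2)$ is infinite-dimensional for all $d\ge2$.

In dimension at least three, these results on transformation groups all start from a free subgroup whose bounded classes extend to the fundamental group. Classes of odd degree come from classes of odd degree on that subgroup. Here we assume nothing about subgroups of the fundamental group, and nothing about its bounded cohomology above degree two. Our odd-degree classes have two other sources: the derivative of a diffeomorphism, and the entropy of a family of transferred cocycles.

Throughout, $M$ is a compact connected oriented smooth manifold of dimension $n\ge2$, possibly with boundary, and $\pi=\pi_1(M)$. The probability measure $\mu$ is given by a volume form. As in \cite{B}, $\cG$ stands for any of
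$$
\Homeo_0(M,\mu),\qquad \Diff_0(M,\mu),\qquad \Symp_0(M,\omega),\qquad \Ham(M,\omega).
$$
In the last two cases $\mu$ is the normalized volume of the symplectic form $\omega$. Transformations are isotopic to the identity and are the identity near $\partial M$. Coefficients are real, and groups are discrete unless continuity is mentioned. We write $EH_b^d$ for the kernel of the comparison map $\Hb^d\to H^d$. A bar denotes the quotient by the classes of seminorm zero.

\begin{theorem}[Infinite dimensionality]\label{thm:main}
Suppose that $\dim\Hb^2(\pi)=\infty$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=4pt]
\item We have $\dim\rEH^d(\cG)=\infty$ for every even $d\ge2$. If $n\ge3$, then
$$
\dim\rEH^d\bigl(\Diff_0(M,\mu)\bigr)=\infty\qquad\text{for every }d\ge2,\ d\ne3,5.
$$
\item If the Banach space $\Hb^2(\pi)$ has a subspace isomorphic to $c_0$, then $\dim\rEH^d(\cG)=\infty$ for every $d\ge2$.
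\item Suppose that, for some $p\in[1,\infty]$, the space $\Hb^2(\pi)$ contains uniformly complemented copies of the spaces $\ell_p^N$. Then $\dim EH_b^d(\cG)=\infty$ for every $d\ge4$, and also for $d=3$ if $p=\infty$.
\end{enumerate}
\end{theorem}

The condition in (c) means that the identity maps of the $\ell_p^N$ factor through $\Hb^2(\pi)$ with norms bounded independently of $N$. It is a weak condition: Lindenstrauss asked whether every infinite-dimensional Banach space satisfies it, and the first counterexample is due to Pisier \cite{Pisier}.

\begin{corollary*}
Suppose that some quotient of $\pi$ is acylindrically hyperbolic, or is an HNN extension in which both associated subgroups are proper. Then $\dim\rEH^d(\cG)=\infty$ for every $d\ge2$.
\end{corollary*}

This follows from part (b) and Proposition~\ref{prop:examples}. It covers (i)--(iii), and also groups such as the Baumslag--Solitar group $BS(2,3)$. Part (a) applies even to some simple groups; see Section~\ref{sec:final}.

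The second theorem has no hypothesis on $\pi$. Let $G$ be the quotient of $\pi$ by the central subgroup traced out by loops of homeomorphisms of $M$. Then $\Hb^*(G)=\Hb^*(\pi)$. Let $L$ be one of the topological groups
$$
G,\qquad G\times\SL_n(\R),\qquad G\times\Spl_n(\R).
$$
The first choice is allowed for every $\cG$, the second for $\Diff_0(M,\mu)$, and the third for the two symplectic groups. The trajectory and the derivative define a cocycle with values in $L$. Integration over $M^k$ then gives maps
$$
\Gamma_k:H_{cb}^d(L^k)\longrightarrow\Hb^d(\cG)
$$
on continuous bounded cohomology. For $L=G$ these are the product transfers of \cite{B}. Let $\Sym_k$ be the sum of the pullbacks by the $k!$ permutations of the factors.

\begin{theorem}[Injective maps]\label{thm:inj}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=4pt]
\item For all $k\ge1$ and $d\ge0$ there is a bounded linear map $\Lambda_k:\Hb^d(\cG)\to\Hb^d(L^k)$ with $\Lambda_k\Gamma_k\xi=\Sym_k\xi$. In particular, for $L=G$ we have $\ker\Gamma_k=\ker\Sym_k$, and $\Gamma_k$ is split injective on the space of all symmetric classes. This holds both before and after reduction.
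\item Let $u_1,\dots,u_r\in H_{cb}^*(L)$ be homogeneous classes of positive degrees whose images in $\rHb^*(L)$ are linearly independent. Then $\Gamma_1u_1,\dots,\Gamma_1u_r$ freely generate a graded-commutative subalgebra of $\rHb^*(\cG)$.
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem~1(b)]{B} proves injectivity of $\Gamma_k$ under (i)--(iii), on the extensions of the classes $\Sym_k(\theta^{\times(k-1)}\times v)$. There $\theta$ is one fixed combination of Brooks classes and $v$ is a class of degree two or three on $F_2$.

Symplectic transformation groups can have degree-two classes which do not come from $L$. The third theorem applies to these as well. Let $\kappa\in\Hb^2(\cG)$ be the transfer of the bounded K\"ahler class of $\Spl_n(\R)$; compare \cite{BG,Reznikov}.

\begin{theorem}[Symplectic manifolds]\label{thm:symp}
Let $\cG$ be $\Symp_0(M,\omega)$ or $\Ham(M,\omega)$. For every $m\ge1$, cup product with $\kappa^m$ is an injective map $\Hb^2(\cG)\to\rHb^{2m+2}(\cG)$. Hence $\rEH^d(\cG)$ is infinite-dimensional for all even $d\ge2$ if and only if it is so for $d=2$.
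\end{theorem}

\begin{remark*}[What is not proved]
Under the sole assumption $\dim\Hb^2(\pi)=\infty$, we do not obtain degrees $3$ and $5$ for $\Diff_0(M,\mu)$, or the odd degrees for the other groups. The odd-degree classes in Theorem~\ref{thm:main}(c) have seminorm zero.
\end{remark*}

\begin{proof}[Sketch of the proof of Theorems~\ref{thm:main} and~\ref{thm:inj}]
A tuple of transformations determines a probability measure on the simplices of the classifying space of $L$. Such measures form a simplicial set $P$. Each bounded continuous cochain on $P$, linear or not, gives a cochain on $\cG$. We construct a cochain map which reverses this passage.

To do so, we approximate step functions $M\to L$ by cocycles of transformations. The approximations need not satisfy any relations, so they only define representations of a free group. The splitting of Monod--Zhou lets us descend from this free group to $L^N$, and the law of large numbers leads from $L^N$ to $P$.

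Product transfers are polynomial cochains on $P$, and polarization proves Theorem~\ref{thm:inj}. Together with the Borel class of degree five, this gives Theorem~\ref{thm:main}(a). For (b) and (c) we apply the function $\sum x_i\log|x_i|$ to an $\ell_1$-valued cocycle. Ribe \cite{Ribe} showed that this function is almost additive but far from linear. The first property makes its coboundary bounded, and the second makes that coboundary nontrivial.
\end{proof}

\section{Transfer maps and measures on simplices}

For a group $K$, let $BK$ be the simplicial set whose $d$-simplices are the orbits $[g_0,\dots,g_d]$ of the diagonal right action of $K$ on $K^{d+1}$. For a simplicial set $X$ put $C_b^d(X)=\ell^\infty(X_d)$, and write $C_b^*(K)=C_b^*(BK)$. Cup products are defined by front and back faces, and cross products of chains by shuffles.

We freely use three standard facts \cite{Frigerio}. Epimorphisms with amenable kernel induce isometric isomorphisms in bounded cohomology. Classes of seminorm zero are exact. The alternation operator $\Alt$ is boundedly chain homotopic to the identity. We also use the following results, valid for all groups.
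\begin{enumerate}[label=\textup{(F\arabic*)},itemsep=3pt]
\item If $p:F\to K$ is an epimorphism, there is a cochain map $D:C_b^*(F)\to C_b^*(K)$ of norm one with $Dp^*=\id$ \cite[Theorem~3.1 and its proof]{MZ}.
\item The space $\Hb^2(K)$ is a Banach space, isomorphic by evaluation to the dual of the reduced $\ell^1$-homology $\overline H_2^{\ell^1}(K)$ \cite{MM}.
\item The projections induce an isomorphism $\Hb^2(K)\oplus\Hb^2(K')\cong\Hb^2(K\times K')$. This follows from the left exactness of $\Hb^2$ \cite{Bouarich}.
\end{enumerate}

The next lemma is the slant product argument of \cite[Section~2]{B}, with a functional in place of a cycle.

\begin{lemma}\label{lem:kunneth}
The external product $\rHb^*(K)\otimes\rHb^*(K')\to\rHb^*(K\times K')$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\sum u_i\times v_i=0$, where the $u_i$ are homogeneous and linearly independent. Let $q=\deg u_1$. By Hahn--Banach there is a bounded functional $\lambda$ on $C_b^q(K)$ which vanishes on coboundaries, equals one on $u_1$, and vanishes on the other $u_i$ of degree $q$. For a bounded cochain $c$ on $K\times K'$ put
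$$
(c/\lambda)(\tau)=\lambda\bigl(\sigma\mapsto c(\sigma\times\tau)\bigr).
$$
This operation is bounded and commutes with $\delta$ up to sign. If $a$ and $b$ vanish on degenerate simplices, then $(a\times b)/\lambda$ equals $\lambda(a)b$ when $\deg a=q$ and is zero otherwise. Using alternating representatives we get $v_1=0$. The same argument applies to each $v_i$.
\end{proof}

\emph{The cocycle.}
Fix a smooth triangulation of $M$ and a maximal tree in its dual graph. Let $U$ be the union of the open $n$-simplices and of the open $(n-1)$-faces dual to edges of the tree. This is a contractible open set of full measure.

Let $\widehat M\to M$ be the covering with group $G$, acting on the right, and let $\iota:U\to\widehat M$ be a continuous section. By the definition of $G$, all isotopies from the identity to $f\in\cG$ give the same lift $\widehat f$. Define $\gamma_G(f,x)$ almost everywhere by
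$$
\widehat f(\iota(x))=\iota(fx)\,\gamma_G(f,x).
$$

In the smooth cases, choose countably many disjoint open subsets of $U$ whose union has full measure, each with a chart in which the volume form, respectively $\omega$, is standard. We call them the \emph{fixed charts}. Their coordinate frames identify the derivative $df_x$ with an element of $\SL_n(\R)$, respectively $\Spl_n(\R)$. Put $\gamma=\gamma_G$ if $L=G$, and $\gamma(f,x)=(\gamma_G(f,x),df_x)$ otherwise. Then
\begin{equation}\label{eq:cocycle}
\gamma(fg,x)=\gamma(f,gx)\,\gamma(g,x)\qquad\text{for almost every }x.
\end{equation}

\emph{The simplicial set $P$.}
Let $P_d$ be the convex set of Borel probability measures on $(BL)_d\cong L^d$. Push-forward by faces and degeneracies makes $P$ a simplicial set with one vertex. The purely atomic measures form a simplicial subset $\Pat$, which equals $P$ when $L=G$. We call a cochain on $P$ \emph{continuous} if it is bounded and continuous for weak convergence of measures.

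Let $\law(f_0,\dots,f_d)$ be the image of $\mu$ under
$$
x\longmapsto[\gamma(f_0,x),\dots,\gamma(f_d,x)].
$$
By \eqref{eq:cocycle} and the invariance of $\mu$, this defines a simplicial map $\law:B\cG\to P$. A bounded continuous cochain $\xi$ on $L^k$ gives a continuous cochain
$$
\Psi_\xi(\nu)=\int\xi\,d\nu^{\otimes k}
$$
on $P$, and the transfer is $\Gamma_k\xi=\law^*\Psi_\xi$. Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\Gamma_k\Sym_k=k!\,\Gamma_k,\qquad
\Gamma_k(u_1\times\dots\times u_k)=\Gamma_1u_1\smile\dots\smile\Gamma_1u_k.
\end{equation}

\begin{lemma}\label{lem:exact}
The subspace $EH_b^2(G)$ has finite codimension in $\Hb^2(G)$, and $\Gamma_1$ maps it into $EH_b^2(\cG)$.
\end{lemma}

\begin{proof}
Write $G=\pi/A$. Suppose that $A$ contains $\Z^r$. Composing $r$ loops of homeomorphisms and evaluating at a point gives a map $T^r\to M$ inducing the inclusion of this subgroup. It lifts to the covering $M'$ with fundamental group $\Z^r$. The composition $T^r\to M'\to T^r$ with the classifying map is a homotopy equivalence, so $r\le n$. Both ends of the exact sequence
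$$
\operatorname{Hom}(A,\R)\longrightarrow H^2(G)\longrightarrow H^2(\pi)
$$
are therefore finite-dimensional. This proves the first assertion.

Since $\iota(U)$ is relatively compact, each $\gamma_G(f,\cdot)$ takes finitely many values. So an unbounded primitive on $G$ can also be integrated, as in \cite{BM}. This proves the second.
\end{proof}

We say that a sequence $f_j\in\cG$ \emph{approximates} a measurable function $a:M\to L$ if $f_j\to\id$ and $\gamma(f_j,\cdot)\to a$ in measure.

\begin{lemma}\label{lem:approx}
If $f_j$ and $g_j$ approximate $a$ and $b$, then $f_jg_j$ and $f_j^{-1}$ approximate $ab$ and $a^{-1}$. Every measurable function $M\to L$ with finitely many values can be approximated.
\end{lemma}

\begin{proof}
If measure-preserving maps $g_j$ tend to the identity in measure, then $a\circ g_j\to a$ in measure, by Lusin's theorem. With \eqref{eq:cocycle}, this gives the first assertion. Thus the functions which can be approximated form a group $\mathcal A$. It is closed under convergence in measure, by a diagonal argument.

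Let $g_E$ denote the function equal to $g$ on $E$ and to $1$ elsewhere. It suffices to prove that $g_E\in\mathcal A$ for all measurable $E$ and all $g$ in a generating set of $L$.

\emph{Step 1: the linear factor.}
The groups $\SL_n(\R)$ and $\Spl_n(\R)$ are generated by shears $g(x)=x+\lambda(x)e$. In the first case we take $e=e_i$ and $\lambda=tx_l$ with $i\ne l$. In the second we take $\lambda=t\,\omega(e,\cdot)$. In both cases $t\ne0$.

Let $E$ be an open cube with closure in a fixed chart. Let $\chi$ be a cutoff function supported in $E$ and equal to one on a slightly smaller open cube $E'$. Choose a smooth periodic function $\psi$ such that $\psi''=1$ outside a small fraction of a period, and put
$$
H=t^{-1}\eps^2\,\chi\,\psi(\lambda/\eps).
$$
In the first case take the divergence-free field $(\partial_lH)e_i-(\partial_iH)e_l$. In the second take the Hamiltonian field of $\pm H$. With the correct sign, the field equals $\eps\psi'(\lambda/\eps)e$ on $E'$, and it has size $O(\eps)$ everywhere.

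On a given compact subset of $E'$, for small $\eps$, its time-one map is $x\mapsto x+\eps\psi'(\lambda(x)/\eps)e$. The derivative equals $g$ wherever $\psi''(\lambda/\eps)=1$. The flow is supported in $U$, so $\gamma_G$ is trivial. Letting $\eps\to0$ and then refining $\chi$ and $\psi$, we get $g_E\in\mathcal A$. Finite disjoint unions of such cubes approximate every measurable set.

\emph{Step 2: moving sets.}
Consider the time-one maps of volume-preserving isotopies compactly supported in $U$; in the symplectic case use Hamiltonian isotopies. We claim that their closure $\mathcal H$, for convergence in measure, is the group $\Aut(U)$ of all measure-preserving transformations. This is a form of Katok's Basic Lemma \cite{Katok}, and we recall the argument.

Two adjacent congruent squares can be exchanged by translations, up to small measure, by a Hamiltonian isotopy of their union. Cutting off the Hamiltonian in the remaining coordinates shows that $\mathcal H$ contains the exchange of two adjacent congruent cubes in any standard chart of $U$. So it contains the permutations of dyadic subcubes of such a cube $Q$, and these are dense in $\Aut(Q)$.

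If $\mu(A\cap B)>0$, then $\Aut(A)$ and $\Aut(B)$ generate all involutions of $A\cup B$ with small support, and hence a dense subgroup of $\Aut(A\cup B)$. The claim follows because $U$ is connected.

\emph{Step 3: the factor $G$.}
The group $\pi$ is generated by smooth embedded loops which lie in $U$ except for one transverse crossing of an interior face. Such a loop has a thin neighborhood $T=S^1\times D^{n-1}$ with a product volume form. In the symplectic case we choose $T$ with $\omega=d\vartheta\wedge dp+\omega_0$.

Take the field $\chi\,\partial_\vartheta$, respectively the Hamiltonian field of $p\chi$, where $\chi$ is a cutoff function on $D^{n-1}$. This is the finger push of \cite{BM,B}. On the interior of $\{\chi=1\}$, the time-one map is the identity and each trajectory goes once around $T$. As $T\cap U$ is connected, $\gamma$ has a constant value $g\in G$ there. Hence $g_T\in\mathcal A$, and the elements $g$ obtained in this way generate $G$.

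Conjugating by a time-one map $h$ from Step~2 gives $g_{hT}\in\mathcal A$. Therefore $g_E\in\mathcal A$ whenever $\mu(E)=\mu(T)$. Since $\mu(T)$ can be any sufficiently small number, products give every $E$.
\end{proof}

\begin{proposition}\label{prop:R}
There is a cochain map $R:C_b^*(\cG)\to C_b^*(\Pat)$ of norm at most one such that
$$
R\,\law^*\Psi=\Psi|_{\Pat}\qquad\text{for every continuous cochain $\Psi$ on }P.
$$
\end{proposition}

\begin{proof}
Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For $N\ge1$, divide $M$ into $N$ sets of equal measure, and view $L^N$ as the group of functions which are constant on each of them. Let $F$ be the free group on the set $L^N$, and let $p:F\to L^N$ be the canonical epimorphism.

Choose an approximating sequence for each free generator. This defines homomorphisms $\rho_j:F\to\cG$. By Lemma~\ref{lem:approx}, the sequence $\rho_j(w)$ approximates $p(w)$ for every $w\in F$. Thus, for each simplex $\sigma$ of $BF$, the measures $\law(\rho_j\sigma)$ converge weakly to $e_N(p\sigma)$, where
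$$
e_N:(BL)^N\longrightarrow\Pat,\qquad e_N(\sigma_1,\dots,\sigma_N)=\frac1N\sum_i\delta_{\sigma_i}.
$$
With $D$ as in (F1), define $R_Nc=D(\lim_{\mathcal U}\rho_j^*c)$, the limit being pointwise. Then $R_N:C_b^*(\cG)\to C_b^*(L^N)$ is a cochain map of norm at most one. For continuous $\Psi$,
$$
R_N\law^*\Psi=Dp^*e_N^*\Psi=e_N^*\Psi .
$$

For an atomic measure $\nu$, now put
\begin{equation}\label{eq:R}
(Rc)(\nu)=\lim_{N\to\mathcal U}\int R_Nc\;d\nu^{\otimes N}.
\end{equation}
The integral is an absolutely convergent sum. Since $\nu\mapsto\nu^{\otimes N}$ commutes with faces, $R$ is a cochain map of norm at most one. By the law of large numbers, the empirical measures of independent samples from $\nu$ converge to $\nu$ almost surely. Hence $\int e_N^*\Psi\,d\nu^{\otimes N}\to\Psi(\nu)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:inj} and Theorem~\ref{thm:main}(a)}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
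For a nonempty $J\subset\{1,\dots,k\}$, let $e_J:(BL)^k\to\Pat$ be the simplicial map which sends $(\sigma_1,\dots,\sigma_k)$ to $|J|^{-1}\sum_{i\in J}\delta_{\sigma_i}$. Define the bounded cochain map
$$
\Lambda_k=\sum_{J\ne\varnothing}(-1)^{k-|J|}\,|J|^k\,e_J^*R.
$$
By Proposition~\ref{prop:R},
$$
(\Lambda_k\Gamma_k\xi)(\sigma_1,\dots,\sigma_k)
=\sum_J(-1)^{k-|J|}\sum_{i_1,\dots,i_k\in J}\xi(\sigma_{i_1},\dots,\sigma_{i_k}).
$$
Inclusion--exclusion cancels every term in which some index is missing, and what remains is $\Sym_k\xi$. Together with \eqref{eq:fubini}, this proves (a).

For (b), let $W$ be the graded vector space with basis $1,u_1,\dots,u_r$. Multiplication identifies the graded-symmetric tensors in $W^{\otimes k}$ with the graded-commutative polynomials in the symbols $u_i$ having at most $k$ factors in each monomial. Take a nonzero polynomial, and let $\xi$ be the external product of the corresponding tensor.

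By \eqref{eq:fubini}, the value of this polynomial at $\Gamma_1u_1,\dots,\Gamma_1u_r$ is $\Gamma_k\xi$. The class $\xi$ is symmetric, so $\Lambda_k\Gamma_k\xi=k!\,\xi$. This is nonzero in $\rHb^*(L^k)$ by Lemma~\ref{lem:kunneth}.
\end{proof}

We need one further published result. For $n\ge3$, Goncharov \cite{Gon93,Gon95} represents the Borel class in $H_c^5(\mathrm{GL}_n(\mathbb C))$ by a measurable cocycle which is a fixed finite sum of values of the single-valued trilogarithm. This cocycle is bounded. The restriction of the Borel class to $\SL_n(\R)$ is nonzero \cite{Borel}. After regularization we therefore have a class
$$
b_5\in H_{cb}^5(\SL_n(\R))
$$
with nonzero image in continuous cohomology. That image restricts nontrivially to a cocompact lattice, so $b_5$ is nonzero in $\rHb^5(\SL_n(\R))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
By Lemma~\ref{lem:exact} and (F2), there are classes $\theta,u_1,u_2,\dots$ in $EH_b^2(G)$ which are linearly independent in $\rHb^2(G)$. By Theorem~\ref{thm:inj}(b), for each $m\ge0$ the classes
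$$
(\Gamma_1\theta)^m\smile\Gamma_1u_i\qquad(i\ge1)
$$
are linearly independent in $\rHb^{2m+2}(\cG)$. They are exact because their last factors are.

For $\Diff_0(M,\mu)$ take $L=G\times\SL_n(\R)$. By the same theorem, these classes remain independent after multiplication by $\Gamma_1b_5$. This gives the degrees $2m+7$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b) and (c)}

In this section $L=G$ and $V=\overline H_2^{\ell^1}(G)$. Thus $P=\Pat$ and $V^*\cong\Hb^2(\pi)$.

\subsection{Spheres in $P$}
In bar notation, Mitsumatsu's formula \cite{Mitsumatsu}
$$
h[g]=\sum_{j\ge0}2^{-j-1}\bigl[g^{2^j}\big|g^{2^j}\bigr]
$$
defines a right inverse of norm at most one to $\partial:C_2^{\ell^1}(G)\to C_1^{\ell^1}(G)$. For a $2$-simplex $\sigma$, let $a(\sigma)\in V$ be the class of $(1-h\partial)\Alt\sigma$. Then $a$ is an alternating $V$-valued cocycle of norm at most $4$, and it sends each $\ell^1$-cycle to its class. For $\phi\in V^*$ we obtain a continuous $2$-cocycle on $P$:
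$$
\alpha_\phi(\nu)=\phi\Bigl(\int a\,d\nu\Bigr).
$$

A \emph{sphere} is a pair $s=(\nu^+,\nu^-)$ of elements of $P_2$ which have the same three faces and are interchanged by transposing the first two vertices. Its class $[s]\in V$ is the class of the cycle $\nu^+-\nu^-$. Spheres form a convex set, the map $s\mapsto[s]$ is affine, and $\|[s]\|\le2$. We denote by $o$ the sphere concentrated on the simplex $[1,1,1]$.

\begin{lemma}\label{lem:sphere}
Every $v\in V$ with $\|v\|\le1$ is the class of a sphere.
\end{lemma}

\begin{proof}
Represent $v$ by a cycle $z=\Alt z$ with $\|z\|_1\le2$, and write $z=z^+-z^-$ for its Jordan decomposition. Even permutations of the vertices preserve $z^\pm$, and odd permutations interchange them.

Let $y$ be the last face of $z^+$, and let $\bar y$ be $y$ with its edges reversed. The faces of $z^+$ are $y,\bar y,y$, and those of $z^-$ are $\bar y,y,\bar y$. Hence $0=\partial z=3(y-\bar y)$, so the faces agree. Add the same mass at $[1,1,1]$ to $z^+$ and $z^-$ to obtain probability measures.
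\end{proof}

Let $S$ be the simplicial set formed by two triangles $\sigma^\pm$ with a common boundary. Put $[S]=\sigma^+-\sigma^-$ and $[S^l]=[S]^{\times l}$, where $S^l$ is the $l$-fold product. Let $\epsilon$ be the $2$-cocycle on $S$ which equals $\pm\frac12$ on $\sigma^\pm$ and vanishes on degenerate simplices. A sphere defines a simplicial map $s:S\to P$. Since $a$ is alternating, we have an equality of cochains
\begin{equation}\label{eq:pull}
s^*\alpha_\phi=\phi([s])\,\epsilon.
\end{equation}
For spheres $s_1,\dots,s_l$, let $Z(s_1,\dots,s_l)$ be the image of $[S^l]$ under
\begin{equation}\label{eq:mix}
S^l\longrightarrow P,\qquad(x_1,\dots,x_l)\longmapsto\frac1l\sum_j s_j(x_j).
\end{equation}
This is a finite $2l$-cycle whose norm is bounded in terms of $l$.

\begin{lemma}\label{lem:linear}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
\item For every bounded $2l$-cocycle $c$ on $\cG$ there is an $l$-linear form $A$ on $V$ such that $Rc\bigl(Z(s_1,\dots,s_l)\bigr)=A([s_1],\dots,[s_l])$ for all spheres.
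\item Fix $s_2,\dots,s_l$ and abbreviate $Z(s)=Z(s,s_2,\dots,s_l)$. Then
$$
2Z\bigl(\tfrac{s+s'}2\bigr)-Z(s)-Z(s')
$$
bounds a finite chain whose norm is bounded in terms of $l$. If $\phi$ vanishes on the classes of $s,s',s_2,\dots,s_l$, then $\alpha_\phi$ vanishes on all $2$-faces of the simplices of this chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $s_j=(\nu_j^+,\nu_j^-)$. Apply $\nu\mapsto\nu^{\otimes N}$ to the simplices of $Z(s_1,\dots,s_l)$, and expand the tensor power of the sum in \eqref{eq:mix}. The result is the average, over all ordered partitions $\{1,\dots,N\}=J_1\sqcup\dots\sqcup J_l$, of the $\ell^1$-cycles $y_1\times\dots\times y_l$, where
$$
y_j=(\nu_j^+)^{\otimes J_j}-(\nu_j^-)^{\otimes J_j}\in C_2^{\ell^1}(G^{J_j}).
$$
Empty parts are allowed and give $y_j=0$.

By (F2) and (F3), the projections identify $\overline H_2^{\ell^1}(G^{J_j})$ with $V^{J_j}$. The class of $y_j$ corresponds to $([s_j],\dots,[s_j])$. Evaluation of the bounded cocycle $R_Nc$ on cross products is multilinear on reduced homology. So the $N$th term of \eqref{eq:R}, evaluated on $Z(s_1,\dots,s_l)$, is an $l$-linear function of the classes $[s_j]$. By Lemma~\ref{lem:sphere} these forms are uniformly bounded on the unit ball. Let $A$ be their limit along $\mathcal U$.

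(b) Let $\Delta,i_1,i_2:S\to S\times S$ be the diagonal and the two inclusions at a base vertex. Fix a finite chain $w$ with $\partial w=\Delta_*[S]-i_{1*}[S]-i_{2*}[S]$. Let $W(s,s')$ be the image of $w\times[S^{l-1}]$ under
$$
(x,x',x_2,\dots,x_l)\longmapsto\frac1l\Bigl(\frac{s(x)+s'(x')}2+\sum_{j\ge2}s_j(x_j)\Bigr).
$$
Then
$$
\partial W(s,s')=Z\bigl(\tfrac{s+s'}2\bigr)-Z\bigl(\tfrac{s+o}2\bigr)-Z\bigl(\tfrac{s'+o}2\bigr).
$$
The required chain is $2W(s,s')-W(s,s)-W(s',s')$. The last assertion follows from \eqref{eq:pull}.
\end{proof}

\subsection{Entropy cocycles}
Fix $r\in\{1,2\}$ and $m\ge0$, and put $l=r+m$. Suppose that we are given countably many functionals $\phi_i\in V^*$, a functional $\theta\in V^*$, and a sphere $s_0$, such that
\begin{equation}\label{eq:data}
\sum_i|\phi_i(v)|^r\le C\|v\|^r,\qquad\|\theta\|\le C,\qquad
\phi_i([s_0])=0,\qquad\theta([s_0])=1.
\end{equation}
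Define $2l$-cocycles on $P$ by the cup products $\beta_i=\alpha_{\phi_i}^r\smile\alpha_\theta^m$. Let $\eta(x)=x\log|x|$, with $\eta(0)=0$. For a finite set $I$ of indices put
$$
\Omega_I=\sum_{i\in I}\eta\circ\beta_i,\qquad
h_I(v)=\sum_{i\in I}\eta\bigl(\phi_i(v)^r\bigr).
$$
The cochain $\Omega_I$ is continuous. For a sphere $s$, let $Z_s=Z(s,\dots,s,s_0,\dots,s_0)$, with $r$ copies of $s$ and $m$ copies of $s_0$.

\begin{lemma}\label{lem:entropy}
Put $c_l=r!\,m!\,l^{-l}$. There is a constant $C_1$, depending only on $C$ and $l$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
\item For every bounded family $t=(t_i)$, the series $\mathcal E_t=\sum_it_i\,\delta(\eta\circ\beta_i)$ defines a continuous cocycle on $P$ of norm at most $C_1\|t\|_\infty$. The class of $\law^*\mathcal E_t$ is exact.
\item For every $I$ and every sphere $s$, we have $|\Omega_I(Z_s)-c_l\,h_I([s])|\le C_1$.
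\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\eta$ is odd and satisfies
\begin{equation}\label{eq:leibniz}
\eta(xy)=y\,\eta(x)+x\,\eta(y).
\end{equation}
If $x_1+\dots+x_q=0$, then
$$
\Bigl|\sum\eta(x_j)\Bigr|\le\log q\sum|x_j|.
$$
Indeed, by \eqref{eq:leibniz} we may assume that $\sum|x_j|=1$, and a probability vector of length $q$ has entropy at most $\log q$. Since $\beta_i$ is a cocycle, it follows that
$$
|\delta(\eta\circ\beta_i)(\nu)|\le\log(2l+2)\sum_j|\beta_i(\partial_j\nu)|.
$$
The map $\nu\mapsto(\beta_i(\nu))_i$ is bounded and continuous with values in $\ell_1$. This follows from \eqref{eq:data}, using the Cauchy--Schwarz inequality when $r=2$. Hence the series satisfies the stated bound and converges uniformly on compact sets.

Finally, $\law^*\mathcal E_t$ is a pointwise limit of coboundaries. It therefore vanishes on all finite cycles, and so it is an ordinary coboundary.

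(b) Let $v=[s]$. Let $\epsilon'$ be the sum of the pullbacks of $\epsilon$ from the first $r$ factors of $S^l$, and let $\epsilon''$ be the corresponding sum for the other $m$ factors. By \eqref{eq:pull}, the pullback of $\beta_i$ to $S^l$ is $\phi_i(v)^r\zeta$, where
$$
\zeta=l^{-l}\,(\epsilon')^r\smile\bigl(\theta(v)\epsilon'+\epsilon''\bigr)^m.
$$
This cocycle does not depend on $i$, and its norm is bounded in terms of $C$ and $l$. The class of $(\epsilon')^{r+1}$ is zero, so $\zeta([S^l])=c_l$. Now \eqref{eq:leibniz} gives
$$
\Omega_I(Z_s)=c_l\,h_I(v)+(\eta\circ\zeta)([S^l])\sum_{i\in I}\phi_i(v)^r.
$$
The last term is bounded by \eqref{eq:data}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
By part (a) we may assume that $d=2l+1\ge3$. Take $r=1$ and $m=l-1$.

Since $V^*$ contains $c_0$, the Bessaga--Pe\l czy\'nski theorem \cite{BP} gives a complemented copy of $\ell_1$ in $V$. Thus there are vectors $v_i$ in the unit ball and functionals $\phi_i$, for $i\ge0$, with
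$$
\phi_i(v_j)=\delta_{ij},\qquad\sum_i|\phi_i(v)|\le C\|v\|.
$$
Choose spheres $s_i$ with $[s_i]=v_i$. The functionals $\phi_i$ with $i\ge1$, together with $\theta=\phi_0$ and $s_0$, satisfy \eqref{eq:data}.

Partition the positive integers into intervals $I_k$ of length $2^k$. Given $\tau\in\ell_\infty$, put $t_i=\tau_k$ for $i\in I_k$. We claim that, for some $C_2$ depending only on $l$,
\begin{equation}\label{eq:lower}
C_2\,\bigl\|[\law^*\mathcal E_t]\bigr\|\ge c_l\log2\cdot\limsup_k|\tau_k|.
\end{equation}
The claim shows that the linear map $\ell_\infty\to\rEH^d(\cG)$, $\tau\mapsto[\law^*\mathcal E_t]$, has kernel contained in $c_0$. This proves the theorem.

To prove \eqref{eq:lower}, write $\law^*\mathcal E_t=\delta b+e$ with $b$ bounded. Proposition~\ref{prop:R} gives $\mathcal E_t=\delta Rb+Re$. Fix $k$. For a probability vector $x$ on $I_k$ put $s_x=\sum x_is_i$ and
$$
f(x)=(\tau_k\Omega_{I_k}-Rb)(Z_{s_x}).
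$$
Consider the chain of Lemma~\ref{lem:linear}(b) for $s_x$ and $s_{x'}$. On the faces of its simplices, all $\beta_i$ with $i\notin I_k$ vanish. Hence $\delta(\tau_k\Omega_{I_k}-Rb)=Re$ on this chain, and
$$
\Bigl|f\Bigl(\frac{x+x'}2\Bigr)-\frac{f(x)+f(x')}2\Bigr|\le C_2\|e\|.
$$
Bisect $I_k$ repeatedly, $k$ times in all. We find that the value of $f$ at the uniform vector differs from its average over the point masses by at most $kC_2\|e\|$.

On the other hand, $h_{I_k}([s_x])$ equals $-k\log2$ at the uniform vector and vanishes at the point masses. By Lemma~\ref{lem:entropy}(b),
$$
c_l\,|\tau_k|\,k\log2\le kC_2\|e\|+2C_1\|\tau\|_\infty+2\|b\|\,\|[S^l]\|_1.
$$
Divide by $k$, let $k\to\infty$, and take the infimum over $b$. This gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Again let $d=2l+1$. We show that the classes of seminorm zero in $\Hb^d(\cG)$ form an infinite-dimensional space. Suppose that they do not. Then the range of $\delta:C_b^{2l}(\cG)\to C_b^d(\cG)$ has finite codimension in its closure, and so it is closed. By the open mapping theorem there is a constant $K$ such that each bounded $2l$-cochain $b$ lies within $K\|\delta b\|$ of a bounded cocycle.

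Let $r\le l$, and take finitely many functionals $\phi_i$, $i\in I$, satisfying the first inequality in \eqref{eq:data} with $C\ge1$. As $V$ is infinite-dimensional, their common kernel contains a unit vector. Represent it by a sphere $s_0$, and let $\theta$ be a norming functional for it. Then \eqref{eq:data} holds.

By Lemma~\ref{lem:entropy}(a), the cochain $\law^*\Omega_I$ lies within $KC_1$ of a bounded cocycle $c$. Hence $\|\Omega_I-Rc\|\le KC_1$. Evaluate on the cycles $Z_s$, and use Lemmas~\ref{lem:sphere}, \ref{lem:linear}(a) and~\ref{lem:entropy}(b). We obtain an $r$-linear form $B$ on $V$ such that
\begin{equation}\label{eq:whitney}
|h_I(v)-B(v,\dots,v)|\le C_3\qquad(\|v\|\le1),
\end{equation}
where $C_3$ depends only on $K$, $C$ and $l$.

By duality and local reflexivity, the identity maps of the spaces $\ell_{p'}^N$ factor uniformly through $V$, where $1/p+1/p'=1$. We show that this contradicts \eqref{eq:whitney}.

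\emph{The case $p'=1$.}
Take $r=1$, so that any $l\ge1$ is allowed. There are $v_1,\dots,v_N$ in the unit ball and functionals as above with $\phi_i(v_j)=\delta_{ij}$, where $C$ does not depend on $N$. The function $h_I$ vanishes at each $v_j$ and equals $-\log N$ at their average. Thus \eqref{eq:whitney} gives $\log N\le2C_3$ for all $N$, which is impossible.

\emph{The case $p'>1$.}
Take $r=2$, so that any $l\ge2$ is allowed. For $1<p'<\infty$, Khintchine's inequality gives uniformly complemented Euclidean subspaces of unbounded dimension in the spaces $\ell_{p'}^N$. We may therefore assume that $p'$ is $2$ or $\infty$.

Let $X=(\Z/2)^k\times(\Z/2)^k$, with its uniform probability measure. For both values of $p'$, the inclusion $L_\infty(X)\to L_2(X)$ factors uniformly through $V$. So there is an operator $j:L_\infty(X)\to V$ of norm at most one, and there are functionals $\phi_\chi$, indexed by the characters of $X$, such that $\phi_\chi(jg)$ is the Fourier coefficient $\widehat g(\chi)$. The constant $C$ does not depend on $k$.

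Put $g(x,y)=(-1)^{x\cdot y}$. All Fourier coefficients of each function $g\chi$ have modulus $|X|^{-1/2}$. Consequently
$$
h_I(j\chi)=0,\qquad h_I\bigl(j(g\chi)\bigr)=-\log|X|.
$$
Both $\{\chi\}$ and $\{g\chi\}$ are orthonormal bases of $L_2(X)$. The quadratic form $u\mapsto B(ju,ju)$ therefore has the same average over the two families. Now \eqref{eq:whitney} gives $\log|X|\le2C_3$ for all $k$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:symp}}

In this section $\cG$ is one of the symplectic groups. For a nonempty open set $O$ in the interior of $M$, let $\mathcal T_O\subset\cG$ be the subgroup which fixes $O$ pointwise.

\begin{lemma}\label{lem:restrict}
If $\xi\in\Hb^2(\cG)$ restricts to zero on every $\mathcal T_O$, then $\xi=0$.
\end{lemma}

\begin{proof}
Choose an epimorphism $F\to\cG$ with $F$ free, and let $F$ act on $M$ through it. The pullback of $\xi$ is $[\delta q]$ for a homogeneous quasimorphism $q$. By assumption, $q$ is additive on any two elements which act trivially on a common nonempty open set. By (F1) it suffices to prove that $q$ is a homomorphism.

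Recall that a germ of a symplectomorphism between two interior points extends to a Hamiltonian diffeomorphism supported arbitrarily close to an arc joining them. Call $h\in F$ \emph{small} if its support has measure less than $\frac12$. Given $f\in F$, choose a small $h$ such that $hf$ acts trivially near some interior point $x$. Put
$$
\psi(f)=q(hf)-q(h).
$$

Let $(h',x')$ be another choice. Pick an interior point $y$ such that $y,fy\notin\{x,x'\}$ and $fy$ is outside the supports of $h$ and $h'$. Choose $k\in F$ acting trivially near $x$ and $x'$, such that $kf$ acts trivially near $y$. Then $khk^{-1}$ also acts trivially near $y$. From $k\cdot hf=khk^{-1}\cdot kf$ we get
$$
q(k)+q(hf)=q(h)+q(kf).
$$
The same identity holds for $h'$, so $\psi$ is well defined.

Given $f$ and $g$, choose $h$ and $h'$ with supports of measure less than $\frac14$, such that $hf$ and $h'g$ act trivially near the same point. The element $h''=h\cdot fh'f^{-1}$ is small. It satisfies $h''fg=hf\cdot h'g$ and $q(h'')=q(h)+q(h')$. Hence $\psi(fg)=\psi(f)+\psi(g)$. Finally, $\psi-q$ is homogeneous and is bounded by the defect of $q$. Thus $q=\psi$.
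\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Suppose that $\xi\smile\kappa^m$ has seminorm zero, and fix $O$. Choose disjoint closed balls $B_1,\dots,B_{m+2}\subset O$ inside the fixed charts. The groups $\mathcal T_O,\Ham(B_1),\dots,\Ham(B_{m+2})$ commute with one another.

The bounded K\"ahler class is nonzero on the discrete group $\Spl_n(\R)$. Theorem~\ref{thm:inj}, applied to the manifold $B_j$, then shows that $\kappa$ restricts nontrivially to $\Ham(B_j)$. By (F2) there is an $\ell^1$-cycle $z_j$ in this group with $\langle\kappa,z_j\rangle=1$.

Let $y_0,\dots,y_m$ be $\ell^1$-cycles of degree two in $m+1$ different groups from our list. By (F3), the pullbacks of $\xi$ and $\kappa$ to the product of these groups are sums of classes from the factors. Evaluation on $y_0\times\dots\times y_m$ gives
$$
0=m!\sum_j\langle\xi,y_j\rangle\prod_{i\ne j}\langle\kappa,y_i\rangle .
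$$
In particular, any $m+1$ of the $m+2$ numbers $\langle\xi,z_j\rangle$ have sum zero. So all of them vanish. Now let $y_0$ be any cycle in $\mathcal T_O$, and put $y_j=z_j$ for $j\ge1$. We get $\langle\xi,y_0\rangle=0$. Thus $\xi=0$, by (F2) and Lemma~\ref{lem:restrict}.

The last assertion of the theorem follows, since a multiple of an exact class is exact.
\end{proof}

\section{Examples and final remarks}\label{sec:final}

The following proposition implies the corollary in the introduction. Its proof adapts Rolli's quasimorphisms \cite{Rolli}.

\begin{proposition}\label{prop:examples}
Suppose that $\pi$ surjects onto an acylindrically hyperbolic group, or onto a group $\langle H,\tau\mid\tau A\tau^{-1}=B\rangle$ with $A,B\ne H$. Then $\Hb^2(\pi)$ has a subspace isomorphic to $c_0$.
\end{proposition}

\begin{proof}
By (F1) we may replace $\pi$ by the quotient. We begin with the HNN extension. Its Bass--Serre tree has an invariant orientation. Let $x_0$ be the vertex stabilized by $H$, and let $t\in c_0$. Cut the segment $[x_0,gx_0]$ into maximal coherently oriented pieces. Define $q_t(g)$ as the sum over these pieces of $\pm t_k$, where $k$ is the length of the piece and the sign is its direction.

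Joining two segments without backtracking changes such a sum by at most $3\|t\|$. So $q_t$ is an antisymmetric quasimorphism of defect at most $9\|t\|$. Its homogenization $\bar q_t$ vanishes on $H$ and on $\tau$. For $x\in H\setminus A$ and $y\in H\setminus B$ we have
$$
\bar q_t(\tau^kx\tau^{-1}y)=t_k-t_1.
$$
Hence the defect of $\bar q_t$ is at least $\frac13\sup_k|t_k-t_1|\ge\frac16\|t\|$. This defect is at most $2\|[\delta q_t]\|$ \cite[Section~2.4]{Calegari}. Thus $t\mapsto[\delta q_t]$ is an isomorphic embedding.

This construction applies to $F_2$. An acylindrically hyperbolic group contains a hyperbolically embedded subgroup $F_2\times K$ with $K$ finite \cite[Theorem~6.14]{DGO}. Hull and Osin \cite[Theorem~4.2]{HO} extend antisymmetric quasimorphisms linearly from such a subgroup. The defect of the extension is bounded linearly in terms of the original defect and the values on a fixed finite set. So the extension of $q_t$ has defect $O(\|t\|)$, and restriction gives the lower bound.
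\end{proof}

Conditions (i) and (iii) imply acylindrical hyperbolicity \cite[Section~6]{B}. Theorem~\ref{thm:main}(b) therefore contains \cite[Theorem~1(a)]{B}. The group $BS(2,3)$ has trivial center and abelianization $\Z$, and it is not acylindrically hyperbolic \cite{Osin}. So it satisfies none of (i)--(iii).

Caprace and Fujiwara \cite{CF} found finitely presented simple Kac--Moody groups with infinite-dimensional $\Hb^2$. Theorem~\ref{thm:main}(a) applies to manifolds with these fundamental groups. Theorem~\ref{thm:symp} applies also to simply connected manifolds, such as the blow-ups of $\mathbb{CP}^2$ for which infinitely many independent Calabi quasimorphisms are constructed in \cite{FOOO}.

Theorem~\ref{thm:inj} can also be used with classes of higher degree.

\begin{corollary}\label{cor:other}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
\item If $\dim\Hb^2(\pi)=\infty$ and $\rHb^q(\pi)\ne0$ for an odd $q$, then $\dim\rEH^d(\cG)=\infty$ for every $d>q$.
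\item Let $n\ge3$, and suppose that $\dim\rHb^q(\pi)=\infty$ for one $q$ not divisible by $5$. Then $\dim\rHb^d(\Diff_0(M,\mu))=\infty$ for every $d\ge(q-1)(q+4)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use the given odd class in place of $b_5$ in the proof of Theorem~\ref{thm:main}(a). For (b), take $L=G\times\SL_n(\R)$. By Lemma~\ref{lem:kunneth}, the classes $u\times1$ and $u\times b_5$ provide infinitely many independent classes in each of the degrees $q$ and $q+5$. These numbers are coprime, so every $d\ge(q-1)(q+4)$ is a sum of copies of them. Apply Theorem~\ref{thm:inj}(b) to products of distinct classes.
\end{proof}

Suppose that $\dim\Hb^2(\pi)=\infty$, but that $EH_b^d(\cG)$ is finite-dimensional for infinitely many $d$. By Corollary~\ref{cor:other}, the reduced bounded cohomology of $\pi$ must then vanish in every odd degree. By Theorem~\ref{thm:main}(c), the space $\Hb^2(\pi)$ must be a counterexample to Lindenstrauss's question. We know of no finitely presented group with these properties.

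\begin{question*}
Does $\dim\Hb^2(\pi)=\infty$ alone imply $\dim EH_b^d(\cG)=\infty$ for every $d\ge4$ and for all four groups?
\end{question*}

\end{document}
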